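\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
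\newcommand{\Orth}{\operatorname{O}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[The norm of the Kudla-Millson lift]{On the $L^2$-norm of the Kudla-Millson lift for arbitrary lattices and its optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $L^2$-norm of the Kudla-Millson lift for every indefinite even lattice of rank at least five. No condition is imposed on the level, the parity of the rank, or the Witt index, and all local factors are given in closed form. We deduce bounds for the non-zero singular values of the normalized lift which depend only on the reductions of the lattice modulo primes, and we prove that these bounds are optimal. An averaged version of the norm formula is obtained in ranks three and four.
\end{abstract}

\maketitle

\section{Introduction}

Bruinier and Funke \cite{BF} expressed the $L^2$-norm of the Kudla-Millson lift of an elliptic cusp form by a value of its standard $L$-function, for even unimodular lattices in Weil's range of convergence. They asked for the local factors at the primes dividing the level of a general lattice, and they expected that the convergence hypothesis could be removed. In this paper we settle both points for all lattices of rank at least $5$. The resulting formula lets us replace the injectivity of the lift by optimal upper and lower bounds.

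Let $(L,Q)$ be an even lattice of signature $(b^+,b^-)$ with $b^\pm\geq 1$, of rank $m$ and level $N$, with dual lattice $L^\#$. Put $V=L\otimes\Q$, and let $D$ be the Grassmannian of negative $b^-$-planes in $V(\R)$. Let $\Gamma$ be a torsion-free subgroup of finite index in $\Orth(L)\cap\SO_0(V(\R))$ acting trivially on $L^\#/L$, and put $X=\Gamma\bs D$. We fix an integer $\ell\ge0$ and write
\[
\kappa=m/2+\ell,\qquad k=b^-+\ell .
\]
Let $S_{\kappa,L}$ be the space of cusp forms $f=\sum_h f_h\e_h$ of weight $\kappa$ for the Weil representation $\rho_L$ on $\C[L^\#/L]$, with the scalar product $(f,g)=\int_{\SL_2(\Z)\bs\h}\langle f,g\rangle v^{\kappa-2}du\,dv$. The Schwartz form $\varphi_{b^-,\ell}$ of Kudla-Millson \cite{KM} and Funke-Millson \cite{FM}, recalled in Section~\ref{sect:arch}, has the theta series
\[
\Theta(\tau,z)=v^{-\kappa/2}\sum_{h\in L^\#/L}\ \sum_{x\in L+h}\big(\omega_\infty(g_\tau)\varphi_{b^-,\ell}\big)(x,z)\,\e_h ,
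\]
where $g_\tau$ is the standard upper triangular matrix taking $i$ to $\tau=u+iv$. The lift $\Lambda(f)=(f,\Theta)$ is a closed $b^-$-form on $X$ with coefficients in $\operatorname{Sym}^\ell(V)$. The original Kudla-Millson lift is the case $\ell=0$.

We need some local data. For a prime $p$ let
\[
R_p=\{x\in L;\ (x,L)\subset p\Z,\ Q(x)\in p\Z\},
\]
and let $n_p$ be the dimension of the quadratic space $L/R_p$ over $\mathbb F_p$. Put $\eps_p=0$ if $n_p$ is odd. If $n_p$ is even, put $\eps_p=1$ or $-1$ according as $L/R_p$ is split or not. Set
\[
\vt_p=p^{1-n_p/2},\qquad \beta_p=\eps_p\vt_p(1-p^{-1}),\qquad \nu_p=p^{1-n_p},\qquad \delta_p=1+\beta_p-\nu_p .
\]
Then $\delta_p/\nu_p$ is the number of non-zero isotropic vectors in $L/R_p$. Thus $\delta_p>0$ exactly when $L\otimes\Z_p$ splits a hyperbolic plane, which is always so for $n_p\ge3$. Let $E_p$ be the orthogonal projection of $\C[L^\#/L]$ onto the span of the $\e_h$ with $(h,R_p)\subset p\Z$. We define self-adjoint operators on $S_{\kappa,L}$ by
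\begin{equation}\label{TPi}
\begin{split}
T_pf&=p^{\ell}\sum_{\gamma\in\Gamma_0(p^2)\bs\SL_2(\Z)}\Big(\sum_h f_h(p^2\tau)\,\e_{ph}\Big)\Big|_{\kappa,L}\gamma,\\
\Pi_p&=\sum_{\gamma\in\Gamma_0(p)\bs\SL_2(\Z)}\rho_L(\gamma)^{-1}E_p\,\rho_L(\gamma),\qquad \Delta_p=\nu_p\Pi_p-T_p .
\end{split}
\end{equation}
Here $T_p$ is a version of the Hecke operator $T(p^2)$ of \cite{BS}, while $\Pi_p$ is a constant matrix. With $\operatorname{pr}$ the orthogonal projection onto $\ker\Delta_p$, the local factor at $p$ is
\begin{equation}\label{Zp}
Z_p=\begin{cases}
\delta_p\,(\delta_p+\Delta_p)^{-1},&\text{if $\delta_p>0$,}\\[1mm]
\Big(\operatorname{pr}\circ\big(1-\tfrac{\nu_p}{1+\nu_p}\Pi_p\big)\big|_{\ker\Delta_p}\Big)^{-1}\circ\operatorname{pr},&\text{if $\delta_p=0$.}
\end{cases}
\end{equation}
Finally, let $\mathfrak h$ be the dimension of the space of homogeneous harmonic polynomials of degree $k$ in $b^+$ variables, and put
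\[
C=2^{4-b^--2\ell-m/2}\,\pi^{1-k}\,\frac{k!\,\mathfrak h}{b^++2k-2}.
\]
For $m\ge3$ this constant is zero precisely when $b^+=1$.

\begin{theorem}\label{main}
Let $L$ be any indefinite even lattice of rank $m\geq5$. The inverses in \eqref{Zp} exist, the $Z_p$ commute, and their product converges. For every $f\in S_{\kappa,L}$ the form $\Lambda(f)$ is square integrable, and
\[
\|\Lambda(f)\|_2^2=\frac{C\vol(X)}{|L^\#/L|^{1/2}}\Big(\prod_pZ_p\,f,\ f\Big).
\]
\end{theorem}

Suppose that $T_pf=\big(\beta_p+\vt_p(\alpha_p+\alpha_p^{-1})\big)f$ for all $p\nmid N$. The partial standard $L$-function of $f$ is
\[
D^N_f(s)=\prod_{p\nmid N}\big[(1-\eps_pp^{-s})(1-\alpha_pp^{-s})(1-\alpha_p^{-1}p^{-s})\big]^{-1}.
\]
Put $B^N=\zeta^N(m-1)$ for odd $m$, and $B^N=L^N(m/2,\chi)\,\zeta^N(m-2)$ for even $m$, where $\chi(p)=\eps_p$ is the discriminant character of $V$.

\begin{corollary}\label{eigen}
For $m\ge5$ and $f$ as above,
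\[
\|\Lambda(f)\|_2^2=\frac{C\vol(X)}{|L^\#/L|^{1/2}}\cdot\frac{D^N_f(m/2-1)}{B^N}\cdot\Big(\prod_{p\mid N}Z_p\,f,\ f\Big).
\]
\end{corollary}

For $N=1$ this is Theorem 1.1 of \cite{BF}, now without the hypothesis on the Witt index. The bound $m\geq 5$ cannot be lowered, since square integrability fails for some lattices of rank $3$ and $4$ (Remark~\ref{fail}). In these two ranks we prove the formula on average over the adelic quotient, excluding certain unary and binary theta series (Theorem~\ref{lowrank}).

The closest earlier result is due to Stein \cite{St}, who extended the computation of \cite{BF} to even rank $m>6$ and anisotropic discriminant forms of square-free level. M\"uller \cite{Mu} used the doubling method for general discriminant forms to solve the basis problem for positive definite lattices. By other methods, injectivity was proved for lattices splitting a hyperbolic plane and a scaled hyperbolic plane by Bruinier \cite{Br} and Metzler-Zuffetti \cite{MZ}. Metzler \cite{Me} needs only one hyperbolic plane in signature $(b^+,2)$ with $b^+>3$. See \cite{LZZ} for totally real fields.

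As in \cite{BF}, we start from the inner product formula of Rallis \cite{Ra}, see also \cite{Li}. The main step is the evaluation of the local integrals. They turn out to be sums over the Bruhat-Tits tree of a kernel that is multiplicative along geodesics. We invert this kernel in the manner of the Ihara-Bass formula \cite{Ba}; a version of that formula with matrix weights is in \cite{WF}.

\subsection{Optimal bounds for the lift}
Assume that $b^+>1$. For non-zero $f\in S_{\kappa,L}$ we consider the normalized quotient
\[
\lambda(f)=\frac{|L^\#/L|^{1/2}}{C\vol(X)}\cdot\frac{\|\Lambda(f)\|_2^2}{(f,f)},
\]
and we put
\[
z_p^-=\begin{cases}\delta_p(1+\vt_p)^{-2},&\delta_p>0,\\ 1,&\delta_p=0,\end{cases}
\qquad
z_p^+=\begin{cases}\delta_p(1-\vt_p)^{-2},&n_p\geq3,\\ \infty,&n_p\le2.\end{cases}
\]

\begin{theorem}\label{bounds}
Let $m\geq5$ and $b^+>1$.
\begin{enumerate}
\item[(i)] If $f\neq0$ is orthogonal to $\ker\Lambda$, then
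\[
\prod_pz_p^-\leq\lambda(f)\leq\prod_pz_p^+ .
\]
If $\delta_p>0$ for all $p$, this holds for every $f\neq0$.
\item[(ii)] Suppose that $|L^\#/L|>2$, and keep $\ell$ fixed. Let $\tilde L$ run through the sublattices of finite index in $L$ with the same invariants $n_p,\eps_p$ at all primes, and let $f$ run through the non-zero elements of $S_{\kappa,\tilde L}$ orthogonal to the kernel of the lift. Then
\[
\inf\lambda(f)=\prod_pz_p^-,\qquad \sup\lambda(f)=\prod_pz_p^+ .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{gap}
For every even lattice with $m\ge5$ and $b^+>1$, every $\ell$, and every non-zero $f$ orthogonal to $\ker\Lambda$,
\[
\lambda(f)\geq\frac18\prod_{p:\ n_p\leq4}\frac{p-1}{2p}\gg_\epsilon N^{-\epsilon}.
\]
\end{corollary}

For example, the lattice $II_{18,2}\oplus\langle2d\rangle$, which belongs to polarized K3 surfaces of degree $2d$, has $n_p\geq20$ for all $p$. Theorem~\ref{bounds} gives $0.997<\lambda(f)<1.006$ for all $d$ and all $f\ne0$.

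\section{Theta integrals and the inner product formula}\label{sect:rallis}

Let $G=\SL_2$, let $\tilde G(\A)$ be the metaplectic cover, and put $K_p=G(\Z_p)$ and $K=\prod_p K_p$. Let $H=\operatorname{Spin}(V)$, and give $[H]=H(\Q)\bs H(\A)$ volume $1$. We write $\omega$ for the Weil representation on $\calS(V(\A))$ attached to the standard character $\psi$, and we use the self-dual measure on $V(\A)$. At infinity, Schwartz functions are taken to be polynomials times the Gaussian. Cusp forms on $\tilde G(\A)$ are taken to be genuine exactly when $m$ is odd. Put
\[
\theta(g,h,\varphi)=\sum_{x\in V}(\omega(g)\varphi)(h^{-1}x),\qquad
\theta_\varphi(F)(h)=\int_{G(\Q)\bs G(\A)}F(g)\overline{\theta(g,h,\varphi)}\,dg .
\]
We need the inner product formula for the spin group, also outside Weil's range and for non-cuspidal lifts. We therefore include a proof.

Let $r$ be the Witt index and $V_0$ the anisotropic kernel of $V$. The Fourier transform along a maximal isotropic subspace gives an isomorphism $\varphi\mapsto\hat\varphi$ onto $\calS(V_0(\A)\times\A^{r\times2})$. Here $\tilde G(\A)$ acts by the Weil representation of $V_0$ in the first variable and linearly in the second. We call $\varphi$ \emph{good} if $m>r+3$, or if $\widehat{\varphi\circ h}(\,\cdot\,,0)=0$ for all $h\in\Orth(V)(\A)$.

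\begin{lemma}\label{growth}
If $m\geq5$ and $\varphi$ is good, then the norm of $\theta(g,\cdot,\varphi)$ in $L^2([H])$ is finite and of moderate growth in $g$.
\end{lemma}

\begin{proof}
It suffices to integrate over a Siegel set of $\Orth(V)$. There $h=ac$, with $c$ in a compact set and $a=(a_1,\dots,a_r)$ in the real split torus. The quantities $t_j=a_j/a_{j+1}$ for $j<r$ and $t_r=a_r$ are bounded below, and the measure is $\prod_i a_i^{2i-m}d^\times a_i$. Poisson summation gives
\begin{equation}\label{mixed}
\theta(g,ac,\varphi)=a_1\cdots a_r\sum_{x\in V_0,\ y\in\Q^{r\times2}}\big(\omega(g)(\varphi\circ c^{-1})\big)^{\wedge}(x,ay).
\end{equation}
Up to a factor of moderate growth in $g$, the sum is $O(1)$, and its part with $y\neq0$ is $O(t_r^{-A})$ for every $A$. The exponent of $t_j$ in $\prod_i a_i^{2+2i-m}$ is $j(j+3-m)$. It is negative unless $j=r$ and $(m,r)$ is $(5,2)$ or $(6,3)$. In these two cases the terms with $y=0$ vanish by hypothesis.
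\end{proof}

For $\Phi\in\calS(V(\A)^2)$ let $\calE(g,s)$ be the associated Siegel Eisenstein series of genus $2$, as in \cite[Section 2]{BF}. Let $\calE^0(g)$ be the constant term of its Laurent expansion at $s_0=(m-3)/2$. For a symmetric rational $2\times2$ matrix $\mathbf t$ let $\Omega_{\mathbf t}\subset V^2$ be the variety of pairs with Gram matrix $2\mathbf t$, with its Tamagawa measure. The next lemma is the theorem of Siegel and Weil \cite{We} for a single Fourier coefficient.

\begin{lemma}\label{coeff}
If $m\geq5$ and $\det\mathbf t\neq0$, the $\mathbf t$-th Fourier coefficient of $\calE^0$ is
\[
\calE^0_{\mathbf t}(g)=\int_{\Omega_{\mathbf t}(\A)}\omega(g)\Phi=\int_{[H]}\sum_{x\in\Omega_{\mathbf t}(\Q)}(\omega(g)\Phi)(h^{-1}x)\,dh .
\]
\end{lemma}

\begin{proof}
The coefficient $\calE_{\mathbf t}(g,s)$ is a product of local Whittaker integrals. They converge absolutely for $\operatorname{Re}s>1/2$, and $s_0\geq1$. For almost all $p$ they equal $1-p^{-2s-2}$ if $m$ is odd, and $(1\pm p^{-s-3/2})(1\pm p^{-s-1/2})$ if $m$ is even. So the product converges absolutely near $s_0$. At $s_0$, Fourier inversion turns each factor into the integral over $\Omega_{\mathbf t}(\Q_v)$ times a Weil index. These indices have product $1$, which proves the first equality.

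With $\SO(V)$ in place of $H$, the second equality follows from the Hasse principle, Witt's theorem, and the fact that $\SO(V)$ and the stabilizer $\SO(x^\perp)$ both have Tamagawa number $2$. To pass to $H$, expand in characters of the compact abelian group $\SO(V)(\Q)H(\A)\bs\SO(V)(\A)$. Since $\dim x^\perp\geq3$, the spinor norm shows that $\SO(x^\perp)(\A)$ maps onto this group. Hence the integral twisted by a non-trivial character unfolds to zero.
\end{proof}

\begin{proposition}\label{rallis}
Let $m\geq5$. Let $F,F'$ be cusp forms in irreducible cuspidal representations of $\tilde G(\A)$ that are tempered at all places, and let $\pi$ denote right translation. Then $\theta_\varphi(F)\in L^2([H])$ for all $\varphi$, and
\begin{equation}\label{eq:rallis}
\int_{[H]}\theta_\varphi(F)\overline{\theta_{\varphi'}(F')}\,dh=\int_{G(\A)}\langle\pi(g)F,F'\rangle\,\overline{\langle\omega(g)\varphi,\varphi'\rangle}\,dg .
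\end{equation}
\end{proposition}

\begin{proof}
Tempered matrix coefficients are dominated by Harish-Chandra's function $\Xi$, and those of $\omega_v$ by $\|g\|^{-m/2}$. So the local integrals on the right converge absolutely as soon as $m\geq3$. At an unramified prime the integral of the absolute value is at most $\sum_{j\ge0}(2j+1)p^{j(1-m/2)}$. Thus the adelic integral converges absolutely.

We first modify $\varphi$ and $\varphi'$ at a large prime $p$ where all data are unramified. Let $\alpha$ be a compactly supported measure on $\tilde G(\Q_p)$. On either side of \eqref{eq:rallis}, replacing $\varphi$ by $\omega(\alpha)\varphi$ amounts to replacing $F$ by the $K_p$-average of $\pi(\alpha)^*F$. This average is $c(\alpha)F$ with $c(\alpha)=\langle F,\pi(\alpha)F\rangle/\langle F,F\rangle$. So the replacement is harmless whenever $c(\alpha)\neq0$.

The Hecke operator $\mathcal T$ of $K_p\operatorname{diag}(p,p^{-1})K_p$ acts on $F$ by a scalar of modulus at most $3p$. Let $e_\pm$ be the measure on the unipotent group $\{n(b);\,b\in p^{-1}\Z_p\}$ that projects onto the characters $\psi_p(ab)$, where $a$ runs through the units with Legendre symbol $\pm1$. For $b\notin\Z_p$ the element $n(b)$ lies in the above double coset, so $|\langle\pi(n(b))F,F\rangle|\leq 3\langle F,F\rangle/(p+1)$. The estimate for quadratic Gauss sums now gives $c(e_\pm)=\frac12+O(p^{-1/2})\ne0$.

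If $m>r+3$, we replace $\varphi,\varphi'$ by $e_+\varphi$ and $e_-\varphi'$. Otherwise $\dim V_0\leq1$, and we also use a Hecke operator, as in the regularization of \cite{Ic}. The $K_p$-invariants of $\calS(V_0(\Q_p))$ form a line. On it $\mathcal T$ acts by a scalar $c_0$ of modulus $(p+1)p^{1-\dim V_0/2}>3p$. We take $e_+(\mathcal T-c_0)\varphi$ and $e_-(\mathcal T-c_0)\varphi'$. These functions are good, because $\varphi\mapsto\widehat{\varphi\circ h}(\cdot,0)$ is equivariant. In all cases Lemma~\ref{growth} now gives the square integrability. It also shows that the left side of \eqref{eq:rallis} is the scalar product of $F\otimes\overline{F'}$ with
\[
I(g_1,g_2)=\int_{[H]}\theta(g_1,h,\varphi)\overline{\theta(g_2,h,\varphi')}\,dh .
\]

The integrand is the genus $2$ theta series of $\Phi=\varphi\otimes\overline{\varphi'}$ at $\iota(g_1,g_2)$, where $\iota$ is the doubling embedding. We claim that $I=\calE^0\circ\iota$. As $G(\Q)$ is dense in $G(\Q_p)$, we may assume that $g_1,g_2$ are trivial at $p$. Expand both functions in Fourier series in $g_1$ and $g_2$. Because of $e_\pm$, only those indices $(t_1,t_2)$ occur for which $t_1t_2$ is a non-square unit at $p$. Every rational $\mathbf t$ with such a diagonal is non-singular. Summing Lemma~\ref{coeff} over these $\mathbf t$ shows that the two coefficients agree. The sum may be interchanged with the integral over $[H]$: apply the same lemma to a non-negative majorant of $\omega(\iota(g_1,g_2))\Phi$ which is a scaled Gaussian at infinity, and use the absolute convergence of the Fourier series of its $\calE^0$. This proves the claim.

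By the basic identity of the doubling method \cite{PSR}, \cite{Li}, for large real $s$ the scalar product of $F\otimes\overline{F'}$ with $\calE(\iota(\cdot,\cdot),s)$ is the right side of \eqref{eq:rallis} with an additional factor $\mathsf a(g)^{s-s_0}$ in the integrand. Here $\mathsf a$ is a bounded positive function. By analytic continuation and dominated convergence we may let $s$ decrease to $s_0$. This gives \eqref{eq:rallis}.
\end{proof}

\section{The Schwartz forms and the Archimedean factor}\label{sect:arch}

Choose an orthogonal basis $v_1,\dots,v_m$ of $V(\R)$ with $(v_i,v_i)=1$ for $i\le b^+$ and $(v_i,v_i)=-1$ otherwise. Let $\varphi_0=e^{-\pi\sum x_i^2}$ and $\calD_i=x_i-\frac1{2\pi}\frac{\partial}{\partial x_i}$. We normalize the metric on $D$ so that the standard cotangent vectors $\omega_{ij}$ $(i\le b^+<j)$ at the base point are orthonormal, and we view $\operatorname{Sym}^\ell(V)$ inside $V^{\otimes\ell}$. At the base point,
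\[
\varphi_{b^-,\ell}=\sum_{\alpha\in\{1,\dots,b^+\}^k}\varphi_\alpha\otimes\big(\omega_{\alpha_1,b^++1}\wedge\dots\wedge\omega_{\alpha_{b^-},m}\big)\otimes\big(v_{\alpha_{b^-+1}}\otimes\dots\otimes v_{\alpha_k}\big),
\]
where $\varphi_\alpha=2^{-b^-/2-\ell}\calD_{\alpha_1}\cdots\calD_{\alpha_k}\varphi_0$, see \cite[Section 3]{BF}. The tensors accompanying the $\varphi_\alpha$ are orthonormal, and each $\varphi_\alpha$ has weight $\kappa$.

We give $G(\R)$ the measure $v^{-2}du\,dv\,d\mathbf k$, where $\SO(2)$ has volume $2$, and we give $K$ volume $1$. The induced measure on $\SL_2(\Z)\bs\h$ is then $v^{-2}du\,dv$. Let $c_\kappa(g)$ be the matrix coefficient of a unit lowest weight vector in the holomorphic discrete series of weight $\kappa$.

\begin{proposition}\label{arch}
For $m\ge3$ we have
\[
\sum_\alpha\int_{G(\R)}c_\kappa(g)\,\overline{\langle\omega(g)\varphi_\alpha,\varphi_\alpha\rangle}\,dg=C .
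\]
\end{proposition}

\begin{proof}
Let $P$ be a homogeneous polynomial of degree $k$ in $x_1,\dots,x_{b^+}$. Write $P=P_0+(x_1^2+\dots+x_{b^+}^2)P_1$ with $P_0$ harmonic. Then $(P-P_0)(\calD)\varphi_0$ is a multiple of the image of $P_1(\calD)\varphi_0$ under the raising operator. Integration by parts shows that it contributes nothing in either argument, since $c_\kappa$ belongs to a lowest weight vector.

We have $P_0(\calD)\varphi_0=2^kP_0\varphi_0$. By homogeneity, the normalized matrix coefficient of this function at $\operatorname{diag}(e^t,e^{-t})$ is $(\cosh t)^{-m/2-k}$, while $c_\kappa$ takes the value $(\cosh t)^{-\kappa}$. So the integral for $P(\calD)\varphi_0$ equals $\|P_0(\calD)\varphi_0\|^2$ times
\[
2\int_0^\infty(\cosh t)^{-b^+-2k}\,8\pi\sinh t\cosh t\,dt=\frac{16\pi}{b^++2k-2}.
\]
From $[\calD_i^*,\calD_j]=\delta_{ij}/\pi$ and $\calD_i^*\varphi_0=0$ we get $\|P_0(\calD)\varphi_0\|^2=2^{-m/2}\pi^{-k}\|P_0\|^2$. Here the monomials $x^{\mathbf a}$ are taken to be orthogonal with $\|x^{\mathbf a}\|^2=\mathbf a!$. The monomial $x^{\mathbf a}$ occurs $k!/\mathbf a!$ times among the $x_{\alpha_1}\cdots x_{\alpha_k}$. Hence the sum of the corresponding $\|P_0\|^2$ is $k!$ times the trace of the harmonic projection, that is, $k!\,\mathfrak h$.
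\end{proof}

\section{Hecke operators and the factors at the finite places}\label{sect:local}

In this section we fix a prime $p$, possibly $2$, and omit it from the notation. Thus $L$ is an even $\Z_p$-lattice of any rank $m\geq0$, with invariants $R,n,\eps,\vt,\beta,\nu,\delta,z^\pm$. We let $\psi$ be any character of $\Q_p$ with kernel $\Z_p$, and $\omega$ the corresponding Weil representation on $L^2(V)$. Let $\pi$ be a unitary representation of $\tilde G(\Q_p)$ such that $\sigma=\pi\otimes\omega$ factors through $G(\Q_p)$. Put
\[
\delta(t)=1+\beta t-\nu t^2 .
\]
This is $(1+\eps\vt t)(1-\eps\vt t/p)$ for even $n$ and $1-\vt^2t^2/p$ for odd $n$. It has no zero with $|t|<1/\vt$. It is also positive on $[0,1)$, being concave with $\delta(1)=\delta\geq0$.

For $x\in V$ and $w=(w_1,w_2)\in\Q_p^2$ define a unitary operator by
\[
(\eta(x,w)\varphi)(y)=\psi\big(w_2(x,y)+w_1w_2Q(x)\big)\,\varphi(y+w_1x).
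\]
It is a homomorphism in $x$, and $\eta(cx,w)=\eta(x,cw)$. With $[w,w']=w_1w_2'-w_2w_1'$ we have
\begin{equation}\label{heis}
\begin{split}
\eta(x,w)\eta(x,w')&=\psi\big([w,w']Q(x)\big)\,\eta(x,w+w'),\\
\eta(x,w)\eta(x',w')&=\psi\big([w,w'](x,x')\big)\,\eta(x',w')\eta(x,w),\\
\omega(g)\eta(x,w)\omega(g)^{-1}&=\eta(x,wg^{-1}).
\end{split}
\end{equation}
Let $P_w$ be the average of $\eta(x,w)$ over $x\in L$. It is an orthogonal projection.

We call a lattice $Y\subset\Q_p^2$ a \emph{vertex} if $[Y,Y]=\Z_p$, and a lattice $M$ a \emph{clique} if $[M,M]=p^{-1}\Z_p$. Joined by inclusion, vertices and cliques form the $(p+1)$-regular Bruhat-Tits tree. Let $d(Y,Y')$ be half the distance in this tree. For a vertex $Y$ let $P_Y$ be the projection onto the vectors fixed by $\eta(L,Y)$. By \eqref{heis}, $P_Y=P_wP_{w'}$ for any basis $w,w'$ of $Y$. For $Y_0=\Z_p^2$, the range of $P=P_{Y_0}$ in $L^2(V)$ is $\C[L^\#/L]$.

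\begin{lemma}\label{markov}
If the vertex $Y'$ lies on the geodesic from $Y$ to $Y''$, then $P_YP_{Y'}P_{Y''}=P_YP_{Y''}$. Moreover, $\|P_YP_{Y''}\|^2\leq|L^\#/L|\,p^{-m\,d(Y,Y'')}$.
\end{lemma}

\begin{proof}
There are a basis $w,w'$ of $Y$ and integers $0\leq i\leq j$ such that $Y'=\langle p^{-i}w,p^iw'\rangle$ and $Y''=\langle p^{-j}w,p^jw'\rangle$. Then $P_{Y'}=P_{p^iw'}P_{p^{-i}w}$. The first factor is absorbed by $P_Y$ and the second by $P_{Y''}$.

Next, $\|P_YP_{Y''}\|\leq\|P_{w'}P_{p^{-j}w}\|$. The last operator is conjugate to restriction to $p^jL^\#$ followed by averaging over $L$. Its squared Hilbert-Schmidt norm is $\vol(p^jL^\#)/\vol(L)$.
\end{proof}

For a clique $M$ let $E_M$ be the projection onto the vectors fixed by $\eta(L,pM)$ and $\eta(R,M)$. These operators commute with $\eta(L,M)$. So $E_M$ commutes with $P_Y$ for $Y\subset M$.

\begin{lemma}\label{clique}
Let $Y\neq Y'$ be vertices in $M$. Then $P_YP_{Y'}E_M=P_YP_{Y'}$. With $Y''$ running through the vertices in $M$,
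\[
\sum_{Y''\neq Y,Y'}P_YP_{Y''}P_{Y'}=\beta P_YP_{Y'},\qquad \sum_{Y''\neq Y}P_YP_{Y''}P_Y=\nu P_YE_M .
\]
\end{lemma}

\begin{proof}
We may work on the space fixed by $\eta(L,pM)$. There $P_Y=P_w$ and $P_{Y'}=P_{w'}$, where $Y=pM+\Z_pw$ and $Y'=pM+\Z_pw'$. The first assertion holds because $\eta(R,w)$ and $\eta(R,w')$ commute with both projections and are absorbed by one of them.

The vertices $Y''\neq Y$ correspond to the vectors $cw+w'$ with $c$ modulo $p$. We have $[w,w']\in p^{-1}\Z_p^\times$ and
\[
P_w\,\eta(x,cw+w')=\psi\big(-c[w,w']Q(x)\big)\,P_w\,\eta(x,w').
\]
Multiply by $P_{w'}$ on the right, sum over $c\neq0$, and average over $x\in L$. The proportion of $x$ with $Q(x)\in p\Z_p$ is $(1+\beta)/p$, so the result is $\beta P_wP_{w'}$.

Now multiply by $P_w$ instead and sum over all $c$. Only those $x$ with $Q(x)\in p\Z_p$ remain. By \eqref{heis}, $P_w\eta(x,w')P_w=0$ unless $(x,L)\subset p\Z_p$. So only $x\in R$ contributes, and the result is $p\cdot p^{-n}P_wE_M$.
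\end{proof}

Let $\calM(\pi,L)$ be the space of $\sigma(K_p)$-invariant vectors fixed by $P$. For $f\in\calM(\pi,L)$ and a vertex $Y=Y_0g^{-1}$ put $f_Y=\sigma(g)f$. This vector is fixed by $P_Y$. We define self-adjoint operators on $\calM(\pi,L)$ by
\[
T^{(j)}f=\sum_{d(Y_0,Y)=j}Pf_Y=P\int_{K_p\operatorname{diag}(p^j,p^{-j})K_p}\sigma(g)f\,dg,\qquad \Pi f=\sum_{M\supset Y_0}E_Mf,
\]
and we put $T=T^{(1)}$, $\Delta=\nu\Pi-T$, and $Z(t)=\sum_{j\geq0}T^{(j)}t^j$. If $\Pi f=0$, then all $E_Mf$ with $M\supset Y_0$ vanish, and the two lemmas give $P_Yf=0$ for $Y\neq Y_0$. Hence
\begin{equation}\label{kill}
\Pi f=0\quad\Longrightarrow\quad T^{(j)}f=0\ \text{ for all } j\geq1 .
\end{equation}

\begin{proposition}\label{ihara}
We have the identity of formal power series
\[
\big(\delta(t)-tT+\nu t^2\Pi\big)Z(t)=\delta(t).
\]
\end{proposition}

\begin{proof}
Consider all families $u=(u_Y)$ of vectors with $P_Yu_Y=u_Y$. Our operators extend to them by $(T^{(j)}u)_Y=\sum_{d(Y,Y')=j}P_Yu_{Y'}$ and $(\Pi u)_Y=\sum_{M\supset Y}E_Mu_Y$. These sums are finite. So it suffices to prove the identity on a family $u^0$ with a single non-zero entry $\xi$, at a vertex $Y_1$. Then $u=Z(t)u^0$ has the entries $u_Y=t^{d(Y,Y_1)}P_Y\xi$.

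On families indexed by the vertices of a clique $M$ put $(Bu)_Y=\sum_{Y'\neq Y}P_Yu_{Y'}$. Lemma~\ref{clique} says that $B^2=\beta B+\nu E_M$ and $E_MB=B$. Therefore
\[
(tB-\nu t^2E_M)(1+tB)=\delta(t)\,tB .
\]
Let $u^M$ be the family which keeps only the entry of $u$ at the vertex of $M$ nearest to $Y_1$. By Lemma~\ref{markov}, $u|_M=(1+tB)u^M$. It follows that
\[
(tB-\nu t^2E_M)\,u|_M=\delta(t)\,(u|_M-u^M).
\]
Each vertex $Y\neq Y_1$ lies in exactly one clique in which it is not the nearest vertex, and $Y_1$ lies in none. Summing over $M$ gives $(tT-\nu t^2\Pi)u=\delta(t)(u-u^0)$, as required.
\end{proof}

\begin{lemma}\label{split}
There is an orthogonal decomposition $L=L_0\oplus L_1$ such that $L_0/pL_0\to L/R$ is an isomorphism. We have $|L_0^\#/L_0|=2$ if $p=2$ and $n$ is odd, and $L_0^\#=L_0$ otherwise.
\end{lemma}

\begin{proof}
Write $L=L'\oplus L''$ with $L'$ unimodular and $(L'',L)\subset p\Z_p$. If $Q(L'')\subset p\Z_p$, take $L_0=L'$. Otherwise $p=2$, the form $Q$ is additive modulo $2$ on $L''$, and some $x\in L''$ has odd $Q(x)$. This vector splits off, and we take $L_0=L'\oplus\Z_2x$.
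\end{proof}

\begin{proposition}\label{local}
Assume that $\pi$ is tempered.
\begin{enumerate}
\item[(i)] We have $\|T^{(j)}\|\leq|L^\#/L|^{1/2}(2j+1)\,p^{j(1-m/2)}$.
\item[(ii)] If $R=pL$, then
\[
Z(t)=\frac{\delta(t)}{1-t(T-\beta)+\vt^2t^2},
\]
and the spectrum of $T$ lies in $J=[\beta-2\vt,\beta+2\vt]$.
\item[(iii)] If $m\geq3$, then $Z=Z(1)$ is given by \eqref{Zp}. If $\delta>0$, then $z^-\leq Z\leq z^+$. If $\delta=0$, then $Z\geq1$ on $\ker\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The operator $\int\pi(g)\otimes P\omega(g)P\,dg$, taken over the double coset, is the image under $\pi$ of a matrix with entries in the group algebra. By weak containment we may replace $\pi$ by the regular representation. The norm is then at most $\|PP_Y\|$, where $d(Y_0,Y)=j$, times the norm on $\ell^2$ of summation over spheres of radius $2j$ in the tree. For $j\ge1$ the latter is $(p+1+2j(p-1))p^{j-1}\leq(2j+1)p^j$. Now use Lemma~\ref{markov}.

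(ii) Here $n=m$ and $\Pi=p+1$, so the formula is Proposition~\ref{ihara}. By (i), the denominator is invertible for $|t|<1/\vt$. A real $\xi$ with $|\xi|>2\vt$ cannot lie in the spectrum of $T-\beta$, since $1-t\xi+\vt^2t^2$ then has a root in that range.

(iii) Let $\delta>0$, so that $\vt\leq1$. Setting $t=1$ gives $(\delta+\Delta)Z=\delta$. Split $L$ as in Lemma~\ref{split}, and let $\omega_1$ be the Weil representation of $L_1\otimes\Q_p$. Then $\pi\otimes\omega_1$ is tempered, and $\calM(\pi,L)\subset\calM(\pi\otimes\omega_1,L_0)$. The number $\langle T^{(j)}f,f\rangle=\sum_Y\langle f_Y,f\rangle$ is the same in both spaces. Hence (ii), applied to $L_0$, gives
\[
\delta(t)(1+\vt t)^{-2}\leq Z(t)\leq\delta(t)(1-\vt t)^{-2}\qquad(0\leq t<1).
\]
Now let $t\to1$.

Let $\delta=0$. Then $\delta(t)=(1-t)(1+\nu t)$, and Proposition~\ref{ihara} reads
\[
\big(t\Delta+(1-t)(1+\nu t-\nu t\Pi)\big)Z(t)=(1-t)(1+\nu t).
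\]
At $t=1$ we get $\Delta Z=0$. So $Z$ preserves $\ker\Delta$ and vanishes on its orthogonal complement. Apply $\operatorname{pr}$, divide by $1-t$, and let $t\to1$. This yields $\operatorname{pr}(1-\frac{\nu}{1+\nu}\Pi)Z=\operatorname{pr}$, which is \eqref{Zp}. On $[0,1)$ the operators $Z(t)$ are self-adjoint, invertible and norm continuous, and $Z(0)=1$. Thus they are positive, and $Z\geq0$. Since $\Pi\geq0$, it follows that $Z\geq1$ on $\ker\Delta$.
\end{proof}

\section{The $L^2$-norm of the lift}\label{sect:global}

We return to the global setting. Let $\mathcal A$ be the closed span of the cusp forms on $\tilde G(\A)$ that are lowest weight vectors of weight $\kappa$ at infinity. For $\kappa\geq2$ they generate representations which are tempered at all places. This is Deligne's theorem, combined with Waldspurger's correspondence \cite{Wa} for half-integral $\kappa$. For $\kappa=3/2$ the same holds on the orthogonal complement of the unary theta series.

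The group $G(\A_f)$ acts on $\calH=\mathcal A\otimes L^2(V(\A_f))$ by $\sigma=\pi\otimes\overline{\omega}_f$. Identify $\e_h$ with the characteristic function of $h+L\otimes\hat\Z$. The usual adelization $f\mapsto\sum_hF_h\otimes\e_h$, see \cite[Section 1]{Ku}, identifies $S_{\kappa,L}$ with the $K$-invariants in $\mathcal A\otimes\C[L^\#/L]$, and
\[
\langle f,f\rangle_{\calH}=|L^\#/L|^{-1/2}(f,f).
\]
Section~\ref{sect:local} provides operators $T_p^{(j)}$ and $\Pi_p$ on this space. Those attached to different primes commute.

They agree with \eqref{TPi}. Indeed, regard $f$ as a function of $(\tau,x)\in\h\times V(\A_f)$. Translation by $\operatorname{diag}(p^{-1},p)$ turns it into $p^{\kappa+m/2}f(p^2\tau,x/p)$. Averaging over $L\otimes\hat\Z$ gives $p^\ell\sum_hf_h(p^2\tau)\e_{ph}$, and $T_p^{(1)}f$ is the sum of the $p(p+1)$ translates of this function under $K_p$. Similarly, $E_M$ acts as $E_p$ for $M=\Z_p\oplus p^{-1}\Z_p$, and $K_p$ permutes the cliques containing $Y_0$ transitively.

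\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{eigen}]
By strong approximation for $H$, the mean of $|\Lambda(f)|^2$ over $X$ equals the integral of $\sum_\alpha|\sum_h\theta_{\varphi_\alpha\otimes\e_h}(F_h)|^2$ over $[H]$. By Propositions~\ref{rallis} and~\ref{arch} it is finite, and
\begin{equation}\label{adelic}
\frac{\|\Lambda(f)\|_2^2}{\vol(X)}=C\int_{G(\A_f)}\langle\sigma(g)f,f\rangle_\calH\,dg=C\sum_{d\geq1}\Big\langle\prod_pT_p^{(\operatorname{ord}_pd)}f,f\Big\rangle_{\calH}.
\end{equation}
By Proposition~\ref{local}, the sum of operators converges absolutely and equals $\prod_pZ_p$. This proves the theorem.

For $p\nmid N$ and an eigenform $f$, part (ii) of that proposition gives
\[
Z_pf=\frac{\delta_p}{(1-\alpha_p\vt_p)(1-\alpha_p^{-1}\vt_p)}\,f .
\]
Here $\delta_p=1-p^{1-m}$ for odd $m$, and $\delta_p=(1-p^{2-m})(1-\eps_pp^{-m/2})/(1-\eps_p\vt_p)$ for even $m$. The corollary follows.
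\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounds}\,(i) and Corollary~\ref{gap}]
Diagonalize the $Z_p$ simultaneously. The orthogonal complement of $\ker\Lambda$ is spanned by the joint eigenvectors with no zero eigenvalue. It is the intersection of the spaces $\ker\Delta_p$ with $\delta_p=0$. On it, the bounds follow from Proposition~\ref{local}\,(iii).

If $n_p\geq5$, then $z_p^-\geq(1-p^{-2})(1+p^{-3/2})^{-2}$. The product of these numbers over all primes is $\zeta(3)^2\zeta(2)^{-1}\zeta(3/2)^{-2}>1/8$. If $n_p\leq4$ and $\delta_p>0$, then $z_p^-/(1-p^{-1})$ is $1$ or has the form $(1+y^2)/(1+y)^2$ with $y\in\{1,p^{-1/2},p^{-1}\}$. So it is at least $1/2$. Finally, all primes with $n_p\leq4$ divide $N$.
\end{proof}

\begin{theorem}\label{lowrank}
Let $m\in\{3,4\}$, and let $f\in S_{\kappa,L}$ be an eigenform of the $T_p$ with $p\nmid N$. If $m=3$, assume that the $f_h$ are orthogonal to all unary theta series. If $m=4$, assume that $f$ does not have complex multiplication by $\chi$. Extend $\Lambda(f)$ adelically. Then the mean of $|\Lambda(f)|^2$ over $\Orth(V)(\Q)\bs\Orth(V)(\A)$ is
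\[
\frac{c_m\,C}{|L^\#/L|^{1/2}}\cdot\frac{D^N_f(m/2-1)}{B^N}\cdot\Big(\prod_{p\mid N}Z_p\,f,\ f\Big),\qquad c_3=\tfrac12,\quad c_4=1,
\]
where the $L$-value is defined by analytic continuation.
\end{theorem}

\begin{proof}
The representations generated by the $F_h$ are tempered, $D_f^N$ is holomorphic at $m/2-1$, and the lifts to the smaller spaces in the Witt tower of $V$ vanish. So the lifts to $\Orth(V)$ are cuspidal, and those of different representations are orthogonal by Howe duality. In this situation the inner product formula is \cite[Theorem 1.2]{GQT} for $m=4$, and it is proved in \cite{Ya} for $m=3$; see \cite[Section 1]{GQT} for the constant. It says that the analogue for $\Orth(V)$ of the left side of \eqref{eq:rallis} is $c_m$ times the value at $s_0$ of the analytically continued product of the local doubling integrals. The unramified factors give $D_f^N(m/2-1)/B^N$. The others converge absolutely at $s_0$ and are evaluated by Propositions~\ref{arch} and~\ref{local}.
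\end{proof}

\begin{remark}\label{fail}
Let $m\in\{3,4\}$ and $\ell=0$, and let $L$ be the sum of a hyperbolic plane and $\langle6\rangle^{m-2}$. Let $f\neq0$ be the theta series of $\langle6\rangle^{m-2}$ with the polynomial $x_1$. The terms with $y=0$ in \eqref{mixed} show that one component of $\Lambda(f)$ is asymptotic to a non-zero multiple of $(f,f)\,a_1$ at the cusp. As $\int^\infty a_1^{4-m}d^\times a_1$ diverges, $\Lambda(f)$ is not square integrable. So the expectation of \cite[Remark 4.2]{BF} fails in signature $(3,1)$. This Eisenstein behaviour of the lift is familiar, compare \cite{FM0}.
\end{remark}

\section{Optimality of the bounds}\label{sect:opt}

We prove Theorem~\ref{bounds}\,(ii). The argument is related to the equidistribution of Hecke eigenvalues in families \cite{Se}.

Split $L\otimes\Z_p=L_{0,p}\oplus L_{1,p}$ as in Lemma~\ref{split}. The set $S$ of primes with $L_{1,p}\neq0$ is finite. It is non-empty since $|L^\#/L|>2$. We call a sublattice of $L$ \emph{admissible} if its completions have the form $L_{0,p}\oplus p^{s_p}L_{1,p}$. It then has the same invariants as $L$. We write $L^{(s)}$ if all $s_p$ equal $s\geq1$.

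Let $\calM^0\subset\calH$ be the space of $K$-invariant vectors that are fixed, for every $p$, by the projection $P$ belonging to $L_{0,p}$. It contains $S_{\kappa,\tilde L}$ for all admissible $\tilde L$. The Hecke operators of the lattices $L_{0,p}$ act on $\calM^0$ and preserve the union of these subspaces. By Proposition~\ref{local}\,(ii) they have the form $U_{p,j}(T_p^0)$, where
\[
\sum_{j\geq0}U_{p,j}(\xi)\,t^j=\frac{\delta_p(t)}{1-t(\xi-\beta_p)+\vt_p^2t^2}.
\]
Put $T_d^0=\prod_pU_{p,\operatorname{ord}_pd}(T_p^0)$. By \eqref{adelic}, for $f\in S_{\kappa,\tilde L}$ we have
\begin{equation}\label{lambda}
\lambda(f)=\sum_{d\geq1}\langle T_d^0f,f\rangle/\langle f,f\rangle .
\end{equation}

\begin{lemma}\label{poincare}
For large $s$ there are non-zero $\calP_s\in S_{\kappa,L^{(s)}}$ such that:
\begin{enumerate}
\item[(i)] For each $d>1$, $\langle T_d^0\calP_s,\calP_s\rangle/\langle\calP_s,\calP_s\rangle\to0$ as $s\to\infty$.
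\item[(ii)] If $n_p\leq2$, the operator $\Pi_p$ of $L^{(s)}$ annihilates $\calP_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in S$ choose $x_1,x_2\in L_{1,p}^\#$ which are linearly independent over $\Q$, and which are part of a $\Z_p$-basis if $L_{1,p}$ has rank at least $2$. Put
\[
\phi_{s,p}=1_{L_{0,p}}\otimes\eta\big(p^{-s}x_1,(1,0)\big)\,\eta\big(p^{-s}x_2,(0,1)\big)\,1_{L_{1,p}} .
\]
For $p\notin S$ put $\phi_{s,p}=1_{L\otimes\Z_p}$. Then $\phi_s=\otimes_p\phi_{s,p}$ lies in $\C[L^{(s)\#}/L^{(s)}]$, and its $L^2$-norm does not depend on $s$. Let
\[
\calP_s=\sum_{\gamma\in\SL_2(\Z)}\big((\tau+i)^{-\kappa}\phi_s\big)\big|_{\kappa,L^{(s)}}\gamma .
\]
This converges since $\kappa>2$. Unfolding and the reproducing formula for holomorphic functions give
\[
\langle T_d^0\calP_s,\calP_s\rangle=c\sum_\gamma c_\kappa(\gamma)\,\langle\overline\omega_f(\gamma)^{-1}\phi_s,\phi_s\rangle .
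\]
Here $c>0$ depends only on $\kappa$, and $\gamma$ runs through the elements of $\SL_2(\Q)$ with exact denominator $d$. They form finitely many cosets of $\SL_2(\Z)$, so $\sum|c_\kappa(\gamma)|<\infty$.

Let $\gamma\neq1$ and $p\in S$. By linear independence, $(x_1,x_2)\gamma-(x_1,x_2)\neq0$. By \eqref{heis}, the $p$-part of the term for $\gamma$ contains as a factor a Heisenberg matrix coefficient of two fixed Schwartz functions, evaluated at $p^{-s}$ times this vector. Such coefficients have compact support, so the term vanishes for large $s$. Dominated convergence gives (i), and $\calP_s\neq0$.

If $n_p\leq2$, then $L_{1,p}$ has rank at least $3$. A clique $M\supset Y_0$ contains $p^{-1}w$ for some primitive $w\in\Z_p^2$. For $y\in L_{1,p}$, the vector $p^sy$ lies in the sublattice $R$ of $L^{(s)}\otimes\Z_p$. The operator $\eta(p^sy,p^{-1}w)$ multiplies $\phi_{s,p}$ by $\psi\big(p^{-1}(y,w_1x_2-w_2x_1)\big)$. This character of $y$ is non-trivial, as $w_1x_2-w_2x_1$ is primitive in $L_{1,p}^\#$. Hence $E_M\phi_s=0$. Since $\Pi_p$ commutes with $\rho_{L^{(s)}}$, we obtain (ii).
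\end{proof}

Fix $p$ for the moment and omit it from the notation. We have $U_0=1$, $U_1=\xi$, and
\[
\xi U_1=U_2+\beta U_1+(1+p^{-1})\vt^2,\qquad \xi U_j=U_{j+1}+\beta U_j+\vt^2U_{j-1}\quad(j\geq2).
\]
So the $U_j$ are orthogonal for a probability measure $\m$, and $\m(U_j^2)=(1+p^{-1})\vt^{2j}$ for $j\geq1$. The support of $\m$ contains $J$, by Weyl's theorem on finite rank perturbations of a Jacobi matrix. It is contained in $J$, because by Lemma~\ref{poincare}\,(i) the measure $\m$ is a limit of spectral measures of $T_p^0$. For a non-zero real polynomial $q$ define the finite sum
\[
z_p(q)=\sum_{j\geq0}\m(q^2U_j)/\m(q^2).
\]

\begin{proof}[Proof of Theorem~\ref{bounds}\,(ii)]
Choose non-zero real polynomials $q_p$, almost all equal to $1$, and put $f_s=\prod_pq_p(T_p^0)\,\calP_s$. We claim that
\begin{equation}\label{limit}
\lim_{s\to\infty}\lambda(f_s)=\prod_pz_p(q_p).
\end{equation}
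By Lemma~\ref{poincare}\,(i) this holds term by term in \eqref{lambda}, so we only need domination. If $n_p\leq2$ and $j>2\deg q_p$, then $q_p^2U_{p,j}$ is a combination of the $U_{p,i}$ with $i\geq1$. The terms with $\operatorname{ord}_pd=j$ therefore vanish by Lemma~\ref{poincare}\,(ii) and \eqref{kill}. At the other primes, Proposition~\ref{local}\,(i) for $L_{0,p}$ gives a summable majorant, since $\vt_p<1$ there and $\vt_p\leq p^{-3/2}$ for almost all $p$. This proves \eqref{limit}.

If $n_p\geq3$, then
\[
z_p(q)=\frac1{\m(q^2)}\int_J\frac{\delta_p\,q(\xi)^2}{1-(\xi-\beta_p)+\vt_p^2}\,d\m(\xi).
\]
Taking $q=(2\vt_p\pm(\xi-\beta_p))^i$ and $i\to\infty$, we find $z_p(q)\to z_p^\pm$. If $n_p=2$ and $\delta_p>0$, the same formula holds for $q=(2-(\xi-\beta_p))^i$ with $i\geq1$. This follows by letting $t\to1$ in the generating series, as $q^2/(1-t(\xi-\beta_p)+t^2)$ stays bounded on $J$. Again $z_p(q)\to z_p^-$. If $\delta_p=0$, then $z_p(1)=1=z_p^-$.

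It remains to approach $z_p^+=\infty$ when $n_p\leq2$. By \eqref{limit}, the bilinear form $b(q,q')=\sum_j\m(qq'U_j)$ is positive semi-definite. For $q=U_0+\dots+U_i$ we have $b(q,1)=\m(q^2)$ and $b(1,1)=1$. The Cauchy-Schwarz inequality gives $z_p(q)\geq\m(q^2)\geq i+1$, because $\vt_p\geq1$.

Using larger and larger finite sets of primes, we thus make $\lambda(f_s)$ approach $\prod_pz_p^-$ or $\prod_pz_p^+$. For the lower bound we have taken $q_p=1$ at the primes with $\delta_p=0$. So we may regard $f_s$ as a form for an admissible lattice that agrees with $L^{(s)}$ at these primes. Then $\Pi_pf_s=T_pf_s=0$ there, and $f_s$ is orthogonal to the kernel of the lift. For the upper bound we replace $f_s$ by its projection to the orthogonal complement of the kernel, which does not decrease $\lambda$.
\end{proof}

\end{document}
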